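\documentclass[12pt]{article}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\def \le {\leqslant}
\def \ge {\geqslant}
\newcommand{\X}{{\cal X}}
\newcommand{\sect}[1]{\bigskip{\bf #1}\,\,\,}

\begin{document}

\centerline{\bf An exact criterion for sums of partial quotients at the points}
\centerline{\bf where the Minkowski function $?(x)$ has infinite derivative}
\vskip+1.0cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}

Let $S_x(t)$ be the sum of the first $t$ partial quotients of $x$. Dushistova and Moshchevitin proved that $?'(x)=0$ if $\liminf S_x(t)/t>\kappa_2=4.401^+$. We determine all non-decreasing functions $f$ for which some $x$ satisfies both $?'(x)=+\infty$ and $S_x(t)\ge\kappa_2t-f(t)$ for large $t$. The criterion needs no regularity or growth assumption on $f$ and has no error term. For example, with $\rho=0.0762^+$ the function $f(t)=\rho\sqrt t\,(2-c/\log^2t)$ has this property if and only if $c\le1$. We deduce that $?'(x)=+\infty$ implies $\max_{u\le t}(\kappa_2u-S_x(u))-\rho\sqrt t\to+\infty$, and that no rate of divergence can be guaranteed. We also find the sharp inequality between the lower and the upper limit of this maximum divided by $\sqrt t$. The same theorems hold for the points with $?'(x)=0$ and partial quotients at most $N$, for every $N\ge5$.
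\vskip+1.0cm

\sect{1.\,\,\, The Minkowski function.}
For $x=[0;a_1,a_2,...]$ the function introduced by Minkowski \cite{MI} is given by the series (see \cite{SA})
\begin{equation}
?(x)=\sum_{t\ge1}\frac{(-1)^{t+1}}{2^{a_1+...+a_t-1}}, \label{series}
\end{equation}
which is a finite sum for rational $x$. It is continuous and strictly increasing on $[0,1]$. Its derivative, wherever it exists, equals $0$ or $+\infty$ (see \cite{PVB}). Large partial quotients favour the value $0$ and small ones favour $+\infty$. In this paper we find exactly how large the sums of partial quotients can be when $?'(x)=+\infty$.

\sect{2.\,\,\, Notation and parameters.}
Below $x\in(0,1)$ is irrational, $p_t/q_t$ are its convergents, and $S_x(t)=a_1+...+a_t$, $S_x(0)=0$. Partial quotients are also called digits. Put
$$
\lambda_j=\frac{j+\sqrt{j^2+4}}2,\qquad \lambda=\lambda_1,\qquad L_j=\log\lambda_j-j\log\sqrt2,
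$$
$$
\kappa_1=\frac{2\log\lambda}{\log2}=1.388^+,\qquad \kappa_2=\frac{5L_4-4L_5}{L_4-L_5}=4.401^+.
$$
We treat two problems together. Each has a set $\X$, a function $\varphi_x$, positive parameters $\alpha,\beta,b,\Gamma$, and two distinguished pairs of digits.

\medskip
{\bf Problem I} (the main one). Here $\X=\{x:\ ?'(x)=+\infty\}$ and
$$
\varphi_x(t)=\kappa_2t-S_x(t),\qquad \alpha=\kappa_2-4,\qquad \beta=5-\kappa_2,
$$
$$
b=L_4-L_5,\qquad \Gamma=-\log\left(\frac12+\frac6{\sqrt{145}}\right).
$$
The {\it rising pair} is $(4,4)$ and the {\it falling pair} is $(5,5)$.

\medskip
{\bf Problem II.} Fix $N\ge5$. Here $\X=\{x:\ ?'(x)=0,\ a_t\le N\mbox{ for all }t\}$ and
$$
\mu=\frac{N+2+\sqrt{N^2+4N}}2,\quad \omega=\frac{\log(\mu/\lambda^2)}{N-1},\quad b=\log\sqrt2-\omega,\quad \kappa^{(N)}=\frac{\log\lambda-\omega}b,
$$
$$
\varphi_x(t)=S_x(t)-\kappa^{(N)}t,\qquad \alpha=\frac{N+1}2-\kappa^{(N)},\qquad \beta=\kappa^{(N)}-1,
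$$
$$
\Gamma=\log\frac{\lambda^2(1+(N-1)/\sqrt5)-\mu^{-1}}{\mu-\mu^{-1}}.
$$
The rising pair is $(N,1)$ and the falling pair is $(1,1)$. The number $\kappa^{(N)}$ is the critical constant found in \cite{DKM}. The numbers $b,\alpha,\beta$ are positive because $\mu<N+2<2^{(N+1)/2}$ and $\lambda^2>2$. Positivity of $\Gamma$ follows from (\ref{Gamma}) below.

\medskip
In both problems a rising pair increases $\varphi_x$ by $2\alpha$ and a falling pair decreases it by $2\beta$. We put
$$
\gamma=\frac\Gamma b,\qquad \frac1\sigma=\frac1\alpha+\frac1\beta,\qquad \rho=\sqrt{2\gamma\sigma},\qquad
\Phi_x(t)=\max_{u\in\mathbb Z,\ 0\le u\le t}\varphi_x(u).
$$
In Problem I one has $\rho=0.0762^+$. In Problem II with $N=5$ one has $\rho=0.751^+$.

The letter $f$ always denotes a non-decreasing function $[0,\infty)\to[0,\infty)$. We call $f$ {\it admissible} if there is $x\in\X$ with $\varphi_x(t)\le f(t)$ for all large integers $t$. For $y\ge0$ define
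$$
f^*(y)=\inf\{h\ge0:\ f(y+h/\alpha)\le h\},
$$
and let $f^*(y)=f^*(0)$ for $y<0$. So $f^*(y)$ is the height at which the ray of slope $\alpha$ from $(y,0)$ first reaches the graph of $f$. The function $f^*$ is non-decreasing. It is finite everywhere if $f(t)-\alpha t$ is unbounded below, and then for $y\ge0$
\begin{equation}
f^*(y)\ge f(y),\qquad f(y+h/\alpha)\ge h\quad\mbox{for }0\le h\le f^*(y). \label{star}
\end{equation}
Constants in the symbols $O$ and $\asymp$ may depend on $x$, $f$ and $N$.

\sect{3.\,\,\, Results by A. Dushistova, N. Moshchevitin, I. Kan and D. Gayfulin.}
The following theorem from \cite{DM} strengthens a result of \cite{PVB}.

\medskip
{\bf Theorem A.}\,\,\,{\it

1. If $\limsup S_x(t)/t<\kappa_1$, then $?'(x)=+\infty$.

2. If $\liminf S_x(t)/t>\kappa_2$, then $?'(x)=0$.

Neither constant can be improved.}

\medskip
Statement 2 was refined in \cite{DKM}.

\medskip
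{\bf Theorem B.}\,\,\,{\it

1. If $\kappa_2t-S_x(t)$ is bounded above, then $?'(x)=0$. Under any upper bound which increases to infinity the derivative may fail to exist.

2. In Problem I every $x\in\X$ satisfies $\Phi_x(t)\ge10^{-8}\sqrt t$ for large $t$, and the function $200\sqrt t$ is admissible.}

\medskip
So the question left by statement 2 of Theorem A is which functions are admissible in Problem I. The paper \cite{DKM} also has bounds of order $\sqrt t$ for Problem II. The estimates of \cite{DKM} were improved by Kan and by Gayfulin and Kan \cite{K2,K3,GK}. In particular the two constants in Theorem B became $0.06222$ and $0.26489$ (see \cite[Theorem D]{G3}). Finally Gayfulin obtained optimal estimates for Problem I in \cite{G1} and for Problem II in \cite{G2}. We therefore claim no novelty for the optimal leading constants, which in our notation are
\begin{equation}
\inf_{x\in\X}\limsup_{t\to\infty}\frac{\Phi_x(t)}{\sqrt t}=2\rho,\qquad
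\inf_{x\in\X}\liminf_{t\to\infty}\frac{\Phi_x(t)}{\sqrt t}=\rho. \label{known}
\end{equation}
The corresponding constants for $\kappa_1$ and unbounded partial quotients are in \cite{G3}; we do not consider that problem. None of these results is used in our proofs.

\sect{4.\,\,\, New results.}
All four theorems hold in Problem I, and in Problem II for every $N\ge5$.

\medskip
{\bf Theorem 1.}\,\,\,{\it

1. If $f(t)-\alpha t$ is bounded below, then $f$ is admissible. Any other non-decreasing $f$ is admissible if and only if for some $y_0\ge0$ the sequence defined by
\begin{equation}
\sigma(y_{n+1}-y_n)=f^*(y_n)-\gamma n,\qquad n=0,1,2,... \label{rec}
\end{equation}
tends to $+\infty$.

2. Let $f(t)=O(\sqrt t)$ as $t\to\infty$. Then $f$ is admissible if and only if there are $t_0$ and a positive measurable function $h$ such that
\begin{equation}
h(t)+\frac{\rho^2}2\int_{t_0}^t\frac{du}{h(u)}\le f(t)\qquad\mbox{for all }t\ge t_0. \label{int}
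\end{equation}}

Thus the implication ``if $S_x(t)\ge\kappa_2t-f(t)$ for large $t$ and $?'(x)$ exists, then $?'(x)=0$'' is true exactly for those non-decreasing $f$ which fail the test of Theorem 1. Recursion (\ref{rec}) describes a broken line which rises with slope $\alpha$ up to the graph of $f$, falls with slope $-\beta$ to the level $\gamma n$, and rises again.

Put $P_1=\log t$, $P_2=\log t\cdot\log\log t$, and in general let $P_j$ be the product of the first $j$ iterated logarithms of $t$.

\medskip
{\bf Theorem 2.}\,\,\,{\it Let $k\ge1$, $c\in\mathbb R$, and for large $t$ let
$$
f(t)=\rho\sqrt t\left(2-\frac1{P_1^2}-...-\frac1{P_{k-1}^2}-\frac c{P_k^2}\right).
$$
Then $f$ is admissible if and only if $c\le1$.}

\medskip
The second equality in (\ref{known}) has an error $o(\sqrt t)$. The next theorem removes it.

\medskip
{\bf Theorem 3.}\,\,\,{\it

1. For every $x\in\X$ one has $\Phi_x(t)-\rho\sqrt t\to+\infty$.

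2. For every function $\psi(t)\to+\infty$ there is $x\in\X$ such that $\Phi_x(t)\le\rho\sqrt t+\psi(t)$ for infinitely many integers $t$.}

\medskip
The two extreme values in (\ref{known}) cannot occur for the same $x$. Denote by $\underline m(x)$ and $\overline m(x)$ the lower and the upper limit of $\Phi_x(t)/(\rho\sqrt t)$. By Theorem 2 we have $\overline m(x)\ge2$ on $\X$. Put
$$
m(\xi)=\frac{\xi^2+1}{\xi+\sqrt{\xi^2-1}}\quad(1\le\xi\le\sqrt\lambda),\qquad
m(\xi)=\sqrt{1+\xi^{-2}}\quad(\xi\ge\sqrt\lambda).
$$

{\bf Theorem 4.}\,\,\,{\it Let $\xi\ge1$.

1. If $x\in\X$ and $\overline m(x)=\xi+1/\xi$, then $\underline m(x)\ge m(\xi)$.

2. There is $x\in\X$ with $\overline m(x)=\xi+1/\xi$ and $\underline m(x)=m(\xi)$.}

\medskip
{\bf Corollary.}\,\,\,{\it If $x\in\X$ and $\varphi_x(t)\le(2\rho+o(1))\sqrt t$, then $\Phi_x(t)\sim2\rho\sqrt t$.}

\medskip
Examples made of long alternating blocks go back to \cite{DM,DKM}. Peaks of equal height, as in our example for Theorem 3, appear in the extremal problem of \cite{G3}. The scale in Theorem 2 and the Riccati substitution in Section 11 come from classical oscillation theory \cite{HI}.

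\sect{5.\,\,\, Three lemmas on the derivative.}
Put $G(t)=\log q_t-S_x(t)\log\sqrt2$. The first lemma is a simple form of the lemmas on increments from \cite{DM,DKM}.

\medskip
{\bf Lemma 1.}\,\,\,{\it If $?'(x)=+\infty$, then $G(t)\to+\infty$. If the digits of $x$ are bounded, then the converse is also true, and $?'(x)=0$ is equivalent to $G(t)\to-\infty$.}

\medskip
{\bf Proof.} By (\ref{series}) we have $|?(x)-?(p_t/q_t)|\asymp2^{-S_x(t+1)}$. Also $|x-p_t/q_t|\asymp(q_tq_{t+1})^{-1}$. So the difference quotient between $x$ and $p_t/q_t$ is $O(e^{2G(t+1)})$, and the first claim follows. A point $y\ne x$ close to $x$ lies between $p_t/q_t$ and $p_{t+2}/q_{t+2}$ for some $t$, and $t\to\infty$ as $y\to x$. If the digits are bounded, monotonicity of $?$ shows that the difference quotient between $x$ and $y$ is $\asymp e^{2G(t)}$. Lemma 1 is proved.

\medskip
The next two lemmas show from opposite sides that each oscillation of $\varphi_x$ raises by about $\gamma$ the level above which $\varphi_x$ has to stay.

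\medskip
{\bf Lemma 2.}\,\,\,{\it Let the sequence of digits of $x$ be a concatenation of rising and falling pairs. Let $n(t)$ be the number of maximal runs of rising pairs which meet $a_1,...,a_t$. If $\varphi_x(t)-\gamma n(t)\to+\infty$, then $x\in\X$.}

\medskip
{\bf Lemma 3.}\,\,\,{\it Let $x\in\X$ and let $\varphi_x(t)-\alpha t$ be unbounded below. Then there are integers $0\le s_1<t_1\le s_2<t_2\le...$ and a constant $C\ge1$ such that, with
$$
h_n=\varphi_x(t_n),\qquad v_n=\varphi_x(s_{n+1}),
$$
$$
\ell_n=\min(h_n,h_{n+1})-v_n,\qquad \varepsilon_n=\min(0.47,\ Ce^{-\ell_n/C}),
$$
one has for all $n\ge1$
\begin{equation}
\varphi_x(t)-\varphi_x(s_n)\ge\alpha(t-s_n)-C\qquad(s_n\le t\le t_n), \label{up}
\end{equation}
\begin{equation}
\varphi_x(t)-\varphi_x(t-1)\le-\beta\qquad(t_n<t\le s_{n+1}), \label{down}
\end{equation}
\begin{equation}
v_n\ge\gamma\sum_{k<n}(1-\varepsilon_k)-C. \label{floor}
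\end{equation}}

We also need a remark. By (\ref{series}) we have $?(1/(a+x))=2^{1-a}-2^{-a}\,?(x)$. So if we write $k$ falling pairs in front of the digits of $x\in\X$, we get a number $x'\in\X$. It satisfies $\varphi_{x'}(t)\le0$ for $t\le2k$ and $\varphi_{x'}(t)=\varphi_x(t-2k)-2k\beta$ for $t\ge2k$. As $f$ is non-decreasing, a large $k$ gives the following.

\medskip
{\bf Remark.}\,\,\,{\it If $\varphi_x(t)\le f(t)+O(1)$ for some $x\in\X$, then some $x'\in\X$ satisfies $\Phi_{x'}(t)\le f(t)$ for all $t\ge0$.}

\sect{6.\,\,\, The proof of Lemmas 2 and 3 for Problem I.}
Put
$$
\Lambda_j=\lambda_4\left(\frac{\lambda_5}{\lambda_4}\right)^{j-4},\qquad
A_j=\frac1{\Lambda_j}\begin{pmatrix}j&1\\1&0\end{pmatrix}.
$$
Then $\log\Lambda_j-j\log\sqrt2=b(\kappa_2-j)$. Hence, with the Euclidean operator norm,
\begin{equation}
G(t)=b\varphi_x(t)+\log\|A_{a_t}\cdots A_{a_1}\|+O(1). \label{GI}
\end{equation}
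The matrix $A_j$ is symmetric and has norm $\lambda_j/\Lambda_j$. For $j=4,5$ its eigenvalues are $1$ and $-\lambda_j^{-2}$. The positive unit eigenvector ${\bf e}_j$ makes the angle $\frac12\arctan\frac2j$ with the first axis. So the angle $\theta$ between ${\bf e}_4$ and ${\bf e}_5$ satisfies
$$
\cos2\theta=\frac{12}{\sqrt{145}},\qquad \cos^2\theta=e^{-\Gamma},\qquad \Gamma=0.0017^+.
$$
The function $\log\lambda_j={\rm arsinh}(j/2)$ is concave. Hence $\log\|A_j\|$ is concave in $j$. It vanishes at $j=4,5$ and equals $-0.045...$ and $-0.032...$ at $j=3$ and $j=6$. Therefore
\begin{equation}
\|A_4\|=\|A_5\|=1,\qquad \|A_j\|<\cos^2\theta\quad(j\ne4,5). \label{norm}
\end{equation}

{\bf Proof of Lemma 2.} For $j=4,5$ and $r=\lambda_j^{-4l}$ we have
$$
A_j^{2l}{\bf v}=r{\bf v}+(1-r)({\bf v}\cdot{\bf e}_j){\bf e}_j.
$$
So $A_j^{2l}$ preserves the cone spanned by ${\bf e}_4,{\bf e}_5$. On this cone $|A_j^{2l}{\bf v}|\ge{\bf v}\cdot{\bf e}_j\ge|{\bf v}|\cos\theta$. For even $t$ the word $a_1,...,a_t$ consists of at most $2n(t)+1$ constant runs of even length. Now (\ref{GI}) gives $G(t)\ge b(\varphi_x(t)-\gamma n(t))-O(1)$. Since $G(t+1)-G(t)=O(1)$, we get $G(t)\to+\infty$, and Lemma 1 applies.

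\medskip
{\bf Proof of Lemma 3.} Divide the digits into maximal blocks of digits $\le4$ and maximal blocks of digits $\ge5$. By Lemma 1, (\ref{GI}) and (\ref{norm}) we have $\varphi_x(t)\to+\infty$, so no block of the second kind is infinite. No block of the first kind is infinite, because $\varphi_x(t)-\alpha t$ is unbounded below. Let the $n$-th block of the first kind occupy the positions $s_n+1,...,t_n$. Then (\ref{up}) and (\ref{down}) hold.

Call a block {\it pure} if it consists of 4's only or of 5's only. We write the product $B$ of the matrices of a block as $B=HWH$, where $H$ is positive definite and $\|H\|,\|W\|\le1$. We also attach a number $r$ to the block. For a pure block of $l$ digits $j$ we take $H=(B^2)^{1/4}$ and $r=\lambda_j^{-2l}\le17^{-l}$. Then $W$ is orthogonal and $H^2$ has eigenvalues $1,r$. For any other block we take $H=\cos\theta\cdot I$ and $r=0$; then $\|W\|\le1$ by (\ref{norm}).

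We claim that for neighbouring blocks
\begin{equation}
\log\|HH'\|\le-\Gamma\left(\tfrac12-r-r'\right). \label{pair}
\end{equation}
This is clear if one of them is not pure. Let both be pure. Then $\|HH'\|^2\le1$ is the larger eigenvalue of $H'H^2H'$. This matrix has determinant $rr'$ and trace $(1+rr')\cos^2\theta+(r+r')\sin^2\theta$. Its smaller eigenvalue is at least $rr'$, so
$$
\|HH'\|^2\le\cos^2\theta\,\bigl(1+(r+r')\tan^2\theta\bigr).
$$
As $\tan^2\theta=e^\Gamma-1\le2\Gamma$, inequality (\ref{pair}) follows.

Let $r_k$ and $r_k'$ belong to the two blocks which meet at $s_{k+1}$. We multiply the inequalities for $\|HH'\|$ over all junctions between $s_1$ and $s_{n+1}$; each block takes part in at most two of them. Since $G$ is bounded below, (\ref{GI}) gives
$$
bv_n\ge\Gamma\sum_{k<n}(1-2r_k-2r_k')-O(1).
$$
A pure block of length $l$ changes $\varphi_x$ by at most $l$. Hence $2r_k+2r_k'\le\min(4/17,\ 4\cdot17^{-\ell_k})$, and (\ref{floor}) holds for large $C$.

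\sect{7.\,\,\, The proof of Lemmas 2 and 3 for Problem II.}
Let all digits be at most $N$. Put $\eta_0=1/\lambda$ and
$$
\eta_t=\frac1{a_t+\eta_{t-1}}=[0;a_t,...,a_1,1,1,...],\qquad T(\eta)=\frac{N+\eta}{N+1+\eta}.
$$
The fixed point $\eta_*=[0;1,N,1,N,...]=1-1/\mu>5/6$ of $T$ is the largest irrational number with digits at most $N$. So $\eta_t\le\eta_*$. Define
$$
d(a,\eta)=\log\left(1+\frac{a-1}{\lambda+\eta}\right)-\omega(a-1),\qquad d_N(\eta)=d(N,\eta).
$$
We call $d(a_i,\eta_{i-1})$ the {\it weight} of the position $i$. The numbers $R_t=(\eta_1\cdots\eta_t)^{-1}$ are equal to $q_t+\eta_0p_t$, and
$$
\frac1{\eta_i}\cdot\frac{\lambda+\eta_i}{\lambda+\eta_{i-1}}=\lambda\left(1+\frac{a_i-1}{\lambda+\eta_{i-1}}\right).
$$
Multiplying these identities we obtain
\begin{equation}
\frac{\lambda R_t+R_{t-1}}{\sqrt5}=\lambda^t\exp\Bigl(\omega(S_x(t)-t)+\sum_{i\le t}d(a_i,\eta_{i-1})\Bigr), \label{R}
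\end{equation}
and therefore
\begin{equation}
G(t)=-b\varphi_x(t)+\sum_{i\le t}d(a_i,\eta_{i-1})+O(1). \label{GII}
\end{equation}

We need four properties of $d$. First, $d$ is strictly concave in $a$ and non-increasing in $\eta$, and $d(1,\eta)=0$. Also $d_N(\eta_*)=0$, because $\lambda+\eta_*=\lambda^2-\mu^{-1}$ and $\lambda+\eta_*+N-1=\mu-\lambda^{-2}$. Hence all weights are non-negative, and every {\it intermediate} digit, $1<a<N$, has weight at least some $c_0=c_0(N)>0$.

Second,
\begin{equation}
\sum_{j\ge0}d_N(T^j\eta_0)=\Gamma. \label{Gamma}
\end{equation}
Indeed, take the digits $N,1,N,1,...$ and let $E_k$ be the value of (\ref{R}) at $t=2k$. The right side gives $E_k=\mu^k\exp\sum_{j<k}d_N(T^j\eta_0)$. In particular $E_0=1$ and $E_1=\lambda^2(1+(N-1)/\sqrt5)$. The left side gives $E_{k+1}=(N+2)E_k-E_{k-1}$. So $E_k/\mu^k\to(E_1-\mu^{-1})/(\mu-\mu^{-1})=e^\Gamma$.

Third,
\begin{equation}
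d(a,\eta)\ge d_N(\eta)\qquad(2\le a\le N,\ \eta\ge\eta_0). \label{dmin}
\end{equation}
By concavity it is enough to take $a=2$. Then the claim is $\frac{\lambda+\eta+N-1}{\lambda+\eta+1}\le e^{\omega(N-2)}$. The worst case is $\eta=\eta_0$, where it becomes
$$
e^\omega\le\frac2\lambda\cdot\frac\mu{N-1+\sqrt5}.
$$
For $N=5,6$ the left side is less than $1.28$ and the right side is greater than $1.34$. For $N\ge7$ we use $\mu>N-1+\sqrt5$ and $e^{\omega(N-1)}<(N+2)/\lambda^2<(2/\lambda)^{N-1}$.

Fourth, we have $-d_N'(\eta)=\frac{N-1}{(\lambda+\eta)(\lambda+\eta+N-1)}$. Let $A=-d_N'(\eta_0)$. Since $5/\lambda^4>0.72$, on $[\eta_0,\eta_*]$ we get
\begin{equation}
0.72A\le-d_N'\le A,\qquad 0<T'\le1/36. \label{lip}
\end{equation}
So $\Gamma\le\frac{36}{35}A(\eta_*-\eta_0)$ and $d_N(2/3)\ge0.72A(\eta_*-2/3)$. From $\eta_*>5/6$ we have $\eta_*-2/3\ge0.77(\eta_*-\eta_0)$. Hence
\begin{equation}
d_N(2/3)\ge0.53\,\Gamma. \label{half}
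\end{equation}

{\bf Proof of Lemma 2.} The expression $1/(1+1/(a+\eta))$ increases in $a$ and $\eta$, and equals $\eta_0$ at $(1,\eta_0)$. So $\eta_t\ge\eta_0$ for all even $t$. By (\ref{Gamma}) each run of rising pairs has total weight at most $\Gamma$. Now (\ref{GII}) gives $G(t)\le-b(\varphi_x(t)-\gamma n(t))+O(1)\to-\infty$, and Lemma 1 applies.

\medskip
{\bf Proof of Lemma 3.} By Lemma 1 we have $G(t)\to-\infty$, so infinitely many digits exceed 1. Join two successive such digits if exactly one digit 1 stands between them. This divides the digits exceeding 1 into {\it chains}.

Consider a chain of $l$ digits, other than the first chain, which is preceded by exactly $p$ ones. Then $p\ne1$. Let $\eta$ be the value of $\eta_t$ just before the chain. If $p=0$, then $\eta\le1/2<\eta_0$. If $p\ge2$, then $\eta\le2/3$ and $\eta=\eta_0+O(2^{-p})$. Put $\eta'=\max(\eta,\eta_0)$. By induction the value of $\eta_t$ just before the $(j+1)$-th digit of the chain is at most $T^j\eta'$. By (\ref{Gamma})--(\ref{half}) the weight of the chain is at least
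\begin{equation}
\sum_{j<l}d_N(T^j\eta')\ge\max\bigl(0.53\,\Gamma,\ \Gamma-O(2^{-\min(p,l)})\bigr). \label{chain}
\end{equation}

Fix an integer $K\ge\Gamma/c_0$. An infinite chain must contain infinitely many intermediate digits, since $\varphi_x(t)-\alpha t$ is unbounded below. We cut each chain with at least $K$ intermediate digits into finite consecutive {\it pieces}, each with at least $K$ and fewer than $2K$ of them. These pieces have weight at least $\Gamma$. Every other chain is counted as one piece.

Let $s_n+1$ and $t_n$ be the first and the last position of the $n$-th piece. Between these positions the digits differ from $N,1,N,...,1,N$ in fewer than $2K$ places, which gives (\ref{up}). Only ones stand between the pieces, which gives (\ref{down}). If the piece number $k+1$ is a whole chain with parameters $p,l$, then $\ell_k\le\min(\beta p,Nl)\le N\min(p,l)$. So by (\ref{chain}), for large $C$, the piece number $k+1$ has weight at least $\Gamma(1-\varepsilon_k)$ in every case. Since $G$ is bounded above, (\ref{floor}) follows from (\ref{GII}).

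\medskip
From here on the two problems are treated together.

\sect{8.\,\,\, A lemma on recursion (\ref{rec}).}
Let $f^*$ be finite. If a solution of (\ref{rec}) has $y_{n+1}\le y_n$ for some $n$, then it decreases from that point on. So a solution tending to $+\infty$ is strictly increasing.

\medskip
{\bf Lemma 4.}\,\,\,{\it The following statements are equivalent.

(a) Some solution of (\ref{rec}) with $y_0\ge0$ tends to $+\infty$.

(b) There is a sequence $z_n\to+\infty$ for which the quantity
\begin{equation}
f^*(z_n)-\sigma(z_{n+1}-z_n)-\gamma n \label{margin}
\end{equation}
is bounded below.

(c) There is an increasing sequence $z_n\to+\infty$ for which (\ref{margin}) tends to $+\infty$.}

\medskip
{\bf Proof.} Clearly (c) implies (b). Assume (b). Take $n_0$ so large that $z_{n_0}\ge0$ and (\ref{margin}) is always at least $-\gamma n_0$. Put $y_0=z_{n_0}$. As $f^*$ is non-decreasing, induction gives $y_n\ge z_{n+n_0}$. This proves (a).

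Assume (a). If $f^*(y)/\sqrt y\to\infty$, then (c) holds with $z_n=n^2$. Otherwise $f^*(y)=O(\sqrt y)$ along an unbounded set of $y$. For such a $y$ choose $n$ with $y_n\le y<y_{n+1}$. By (\ref{rec}) we have $\sigma(y-y_0)\le(n+1)f^*(y)$. So $\sqrt y=O(n)$ and $f^*(y_n)=O(n)$. Thus there is $K$ such that
\begin{equation}
y_{n+1}-y_n\le Kn\quad\mbox{for infinitely many }n. \label{often}
\end{equation}

We define $z_n$ in stages. Start with an integer $L>2\sigma K/\gamma$, with $p=0$ and $z_0=y_L$. A stage begins with $z_p\ge y_{p+L}$, and for $n\ge p$ we put
$$
z_{n+1}-z_n=y_{n+L+1}-y_{n+L}+\frac{\gamma L}{2\sigma}.
$$
Then $z_n-y_{n+L}\ge(n-p)\gamma L/(2\sigma)$. By (\ref{rec}) the quantity (\ref{margin}) is at least $\gamma L/2$ during the stage. By (\ref{often}) there is $n>p$ with $z_n\ge y_{n+L+1}$. At the first such $n$ we begin a new stage, with $(n,L+1)$ in place of $(p,L)$. So $L\to\infty$ and (c) holds. Lemma 4 is proved.

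\sect{9.\,\,\, The proof of statement 1 of Theorem 1.}
The number made of rising pairs only belongs to $\X$ by Lemma 2, and has $\varphi_x(t)=\alpha t+O(1)$. By the Remark, $f$ is admissible if $f(t)-\alpha t$ is bounded below. In the rest of this section $f(t)-\alpha t$ is unbounded below.

\medskip
{\bf Sufficiency.} Take $z_n$ from Lemma 4(c) and put
$$
h_n=f^*(z_n),\qquad v_n=h_n-\sigma(z_{n+1}-z_n).
$$
Then $v_n-\gamma n\to+\infty$. After dropping some initial terms and renumbering we may assume that $z_n,v_n\ge0$ for $n\ge1$. Put $v_0=0$. Note that $v_{n-1}\le h_n$ and $v_n\le h_n$.

Define a broken line $Z(t)$, $t\ge z_1$. In its $n$-th round it rises along the line $\alpha(t-z_n)$ from the height $v_{n-1}$ to $h_n$, and then falls with slope $-\beta$ to the height $v_n$. By the definition of $\sigma$ the fall ends on the line $\alpha(t-z_{n+1})$, so the rounds fit together. By (\ref{star}) we have $Z\le f$ on the rising parts. As $f$ is non-decreasing, $Z\le f$ everywhere.

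Let $X_n$ and $Y_n$ be the total durations of the first $n$ rises and of the first $n$ falls. Define $x$ by writing, for $n=1,2,...$, first $\lfloor X_n/2\rfloor-\lfloor X_{n-1}/2\rfloor$ rising pairs and then $\lfloor Y_n/2\rfloor-\lfloor Y_{n-1}/2\rfloor$ falling pairs. The rounding errors do not accumulate: at the end of each group the point $(t,\varphi_x(t))$ is within $O(1)$ of the corresponding vertex of $Z$. Hence
$$
\varphi_x(t)=Z(t)+O(1)\le f(t)+O(1).
$$
During the $n$-th round we have $n(t)\le n$ and $\varphi_x(t)\ge\min(v_{n-1},v_n)-O(1)$. So $x\in\X$ by Lemma 2, and $f$ is admissible by the Remark.

\medskip
{\bf Necessity.} By the Remark there is $x\in\X$ with $\varphi_x(t)\le f(t)$ for all $t$. We apply Lemma 3 and use its notation. Put $u_n=s_n-\varphi_x(s_n)/\alpha$. From (\ref{up}) and (\ref{down}) we get
$$
t_n-h_n/\alpha\le u_n+C/\alpha,\qquad 0\le s_{n+1}-t_n\le(h_n-v_n)/\beta.
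$$
So $\sigma(u_{n+1}-u_n)\le h_n-v_n+C$. Define $U_1=\max(s_1,\ u_1+C/\alpha+2)$ and
\begin{equation}
\sigma(U_{n+1}-U_n)=h_n-v_n+C. \label{U}
\end{equation}
Then $U_n$ increases to infinity, and $U_n\ge u_k+C/\alpha+2$ for all $k\le n$. We claim that
\begin{equation}
f^*(U_n)\ge h_n. \label{ceil}
\end{equation}
Let $0\le h<h_n$ and $t=U_n+h/\alpha$. We must show that $f(t)>h$. If $t\ge t_n$, then $f(t)\ge h_n>h$. Otherwise $\lfloor t\rfloor$ lies in $[s_k,t_k]$ or in $[t_{k-1},s_k]$ for some $k\le n$. By (\ref{up}) or (\ref{down}) respectively,
$$
f(t)\ge\varphi_x(\lfloor t\rfloor)\ge\alpha(\lfloor t\rfloor-u_k)-C>\alpha(t-U_n)=h.
$$
This proves (\ref{ceil}).

Now we compare $U_n$ with a solution of (\ref{rec}). The difficulty is that the series $\sum\varepsilon_n$ may diverge. We make up for this by passing two oscillations in one step whenever $\ell_n$ is small.

Let $c_n$ be the right side of (\ref{floor}), so that $c_{n+1}-c_n=\gamma(1-\varepsilon_n)\ge0.53\gamma$. Choose $M$ so large that the numbers
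$$
\delta_j=\sum_{i\ge j}Ce^{-(iM-C)/C}
$$
satisfy $\delta_1\le0.06$. Choose $n_0$ with $c_{n_0}\ge M+C+\gamma\delta_1$. Let $y_m$ be the solution of (\ref{rec}) with $y_0=U_{n_0}+M/\sigma$. We show by induction that for each $m\ge0$ there are $n\ge m$ and $j\ge1$ with
\begin{equation}
\sigma(y_m-U_n)\ge jM,\qquad c_n-\gamma m\ge M+C+\gamma\delta_j. \label{inv}
\end{equation}
For $m=0$ take $n=n_0$, $j=1$. Suppose that (\ref{inv}) holds for $(m,n,j)$. By (\ref{floor}) we have $v_k-\gamma m-C\ge M$ for $k\ge n$. So by (\ref{rec}), (\ref{U}) and (\ref{ceil})
\begin{equation}
\sigma(y_{m+1}-U_{k+1})\ge\sigma(y_m-U_k)+M\qquad\mbox{if }k\ge n\mbox{ and }y_m\ge U_k. \label{step}
\end{equation}
There are two cases.

(i) Let $\ell_n+C>jM$. Then $\varepsilon_n\le\delta_j-\delta_{j+1}$. Together with (\ref{step}) for $k=n$ this gives (\ref{inv}) for $(m+1,n+1,j+1)$.

(ii) Let $\ell_n+C\le jM$. We prove (\ref{inv}) for $(m+1,n+2,1)$. The second inequality holds since $c_{n+2}-c_n\ge1.06\gamma\ge\gamma+\gamma\delta_1$. If $\ell_n=h_n-v_n$, then $y_m\ge U_{n+1}$ by (\ref{U}), and the first inequality follows from (\ref{step}) with $k=n+1$. If $\ell_n=h_{n+1}-v_n$, then
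$$
\sigma(U_{n+2}-U_n)=h_n-v_{n+1}+\ell_n+2C,\qquad \sigma(y_{m+1}-U_n)\ge jM+h_n-\gamma m.
$$
Subtracting, we get $\sigma(y_{m+1}-U_{n+2})\ge v_{n+1}-\gamma m-C\ge M$.

The induction is complete, and so $y_m\to+\infty$. Statement 1 is proved.

\sect{10.\,\,\, The proof of statement 2 of Theorem 1.}
Let $f(t)=O(\sqrt t)$. For a suitable $K_0$ and all large $y$ we have $f(y+K_0\sqrt y/\alpha)\le K_0\sqrt y$. So $f^*(y)=O(\sqrt y)$.

Suppose that $f$ is admissible, and let $y_n\to+\infty$ satisfy (\ref{rec}). Then $y_{n+1}-y_n=O(\sqrt{y_n})$, so $y_n=O(n^2)$. Hence there is $K$ with $f^*(y_n)\le\alpha Kn$ for $n\ge1$. Put $z_n=y_n+Kn$. By (\ref{star}) we have $f^*(y_n)\le f(z_n)$, and therefore
$$
\sigma(z_{n+1}-z_n)\le f(z_n)-\gamma n+\sigma K.
$$
Let $h(t)=\sigma(z_{n+1}-z_n)$ on $[z_n,z_{n+1})$. Let $t_0=z_{n_0}$, where $\gamma(n_0-1)\ge\sigma K$. Since $\rho^2/2=\gamma\sigma$, the second term of (\ref{int}) is at most $\gamma(n+1-n_0)$ on $[z_n,z_{n+1})$. So (\ref{int}) holds.

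Conversely, assume (\ref{int}). Then $h(t)=O(\sqrt t)$, so the integral tends to infinity. Define $\tau_n$ by $\sigma\int_{t_0}^{\tau_n}du/h(u)=n$. On $[\tau_n,\tau_{n+1}]$ we have $h\le f(\tau_{n+1})-\gamma n$. Hence
$$
\sigma(\tau_{n+1}-\tau_n)\le f(\tau_{n+1})-\gamma n.
$$
It follows that $\sqrt{\tau_{n+1}}-\sqrt{\tau_n}=O(1)$, and so $\tau_{n+1}-\tau_n\le Kn$ for some $K$ and all $n\ge1$. The sequence $z_n=\tau_n+Kn\ge\tau_{n+1}$ satisfies
$$
\sigma(z_{n+1}-z_n)\le f^*(z_n)-\gamma n+\sigma K.
$$
By Lemma 4 and statement 1, $f$ is admissible. Theorem 1 is proved.

\medskip
We shall use (\ref{int}) in differential form. It is equivalent to the existence, on some half-line, of a locally absolutely continuous function $D$ with
\begin{equation}
0\le D<f,\qquad 2D'(f-D)\ge\rho^2. \label{D}
\end{equation}
Here and below inequalities for derivatives hold almost everywhere. Indeed, given $h$ take for $D$ the second term of (\ref{int}); given $D$ take $h=f-D$. With $s=\log t$, $f=\rho\sqrt t\,F(s)$ and $D=\rho\sqrt t\,w(s)$, condition (\ref{D}) becomes
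\begin{equation}
0\le w<F,\qquad 2\frac{dw}{ds}\ge\frac1{F-w}-w. \label{w}
\end{equation}

\sect{11.\,\,\, The proof of Theorem 2.}
Here primes denote derivatives in $s$, and $P_1=s$, $P_2=s\log s$, and so on. Write $F=2-Q$ and $w=1+u$, so that $Q=O(s^{-2})$. Then (\ref{w}) reads
\begin{equation}
-1\le u<1-Q,\qquad 2u'\ge\frac{u^2+Q(1+u)}{1-u-Q}. \label{u}
\end{equation}
If $u=O(1/s)$, the last fraction equals $u^2+Q+O(s^{-3})$. The function $u_k=-\sum_{j\le k}P_j^{-1}=-P_k'/P_k$ satisfies
$$
2u_k'=2\sum_{i\le j\le k}\frac1{P_iP_j}=u_k^2+\sum_{j\le k}\frac1{P_j^2}.
$$

Let $c\le1$. Then $2u_{k+1}'\ge u_{k+1}^2+Q+P_{k+1}^{-2}$, and $s^{-3}=o(P_{k+1}^{-2})$. So $u_{k+1}$ satisfies (\ref{u}) for large $s$, and $f$ is admissible.

Let $c>1$, and suppose that $u$ satisfies (\ref{u}) on a half-line. As $Q>0$, we have $u'>0$ and $u'\ge u^2/4$. Being bounded, $u$ must increase to $0$. So $u<0$ and $(-1/u)'\ge1/4$, whence $u=O(1/s)$. Put $v=u-u_k$ and $\delta=(c-1)/2$. For large $s$ we obtain
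$$
2v'\ge v^2+2u_kv+\delta P_k^{-2}.
$$
For $V=P_kv$ this means that $2V'/(V^2+\delta)\ge1/P_k$. The integral of the left side over any interval is at most $2\pi/\sqrt\delta$, while $\int^\infty ds/P_k$ diverges. This contradiction proves Theorem 2.

\sect{12.\,\,\, The proof of Theorem 3.}
Let $x\in\X$. The function $f=\Phi_x$ is admissible. If $f(t)-\alpha t$ is bounded below, statement 1 is clear. Otherwise let $y_n$ be a solution of (\ref{rec}) increasing to infinity.

Fix $m\ge1$. It is enough to consider large $t$ with $f(t)\le2\rho\sqrt t$. Put $Y=t-f(t)/\alpha$. Then $Y>y_m$, and $f^*(Y)\le f(t)$ by the definition of $f^*$. For every $k$ with $y_k\le Y$ we have $0<\sigma(y_{k+1}-y_k)\le f(t)-\gamma k$. Hence $f(t)>\gamma m$ and
$$
\sigma(Y-y_m)\le\sum_{k\ge m}\max(f(t)-\gamma k,\,0)\le\frac{(f(t)-\gamma(m-1))^2}{2\gamma}.
$$
So $f(t)\ge\gamma(m-1)+\rho\sqrt{Y-y_m}$. For large $t$ we also have
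$$
\sqrt t-\sqrt{Y-y_m}\le\frac{f(t)/\alpha+y_m}{\sqrt t}\le\frac{2\rho}\alpha+1.
$$
Thus $\liminf(f(t)-\rho\sqrt t)\ge\gamma(m-1)-\rho(2\rho/\alpha+1)$. As $m$ is arbitrary, statement 1 follows.

For statement 2 take integers $0=n_0<n_1<n_2<...$ and put $z_0=0$,
$$
\sigma(z_{n+1}-z_n)=\gamma(n_k-n)\qquad(n_{k-1}\le n<n_k).
$$
Let $\tau_k=z_{n_k}$, and let $f=\gamma n_k$ on $[\tau_{k-1},\tau_k)$. Then $\sigma(z_{n+1}-z_n)=f(z_n)-\gamma n$. By (\ref{star}), Lemma 4 and Theorem 1, $f$ is admissible. By the Remark, $\Phi_x\le f$ for some $x\in\X$.

We have $\sigma\tau_k\ge\gamma(n_k-n_{k-1})^2/2$, that is, $\gamma n_k\le\rho\sqrt{\tau_k}+\gamma n_{k-1}$. So the integer $t\in[\tau_k-1,\tau_k)$ satisfies
$$
\Phi_x(t)\le\rho\sqrt t+\rho+\gamma n_{k-1}.
$$
It remains to choose each $n_k$ so large that $\psi(t)\ge\rho+\gamma n_{k-1}$ at this $t$. Theorem 3 is proved.

\sect{13.\,\,\, The proof of Theorem 4.}
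Write $a_+=\max(a,0)$ and
$$
J(r,\xi)=\frac{\xi^2r^2}{\xi^2+1}-1-(r-\xi)_+^2.
$$
This function strictly increases in $\xi$ for $r>0$. It strictly increases in $r$ on $[0,\xi+1/\xi]$, from $-1$ to $\xi^2-\xi^{-2}$. Solving a quadratic equation we see that its zero on this segment is $m(\xi)$.

\medskip
{\bf Statement 1.} The function $f=\Phi_x$ is admissible and is $O(\sqrt t)$. So there are $D$ and $w$ as in (\ref{D}), (\ref{w}). Let $\zeta>\xi$. For large $s$ we have $F\le\zeta+1/\zeta$, and then
$$
2\frac{dw}{ds}\ge\frac{(w-\zeta)(w-1/\zeta)}{\zeta+1/\zeta-w}.
$$
Outside any neighbourhood of $[1/\zeta,\zeta]$ the right side is bounded below by a positive constant. As $w$ is bounded, it follows that $\liminf w\ge1/\zeta$ and $\limsup w\le\zeta$. This is true for every $\zeta>\xi$. Hence, for each fixed $\zeta>\xi$, we have $1/\zeta\le w\le\zeta$ for all large $s$.

For large $\tau$ put $r=f(\tau)/(\rho\sqrt\tau)$ and $\tau'=\tau r^2/(\zeta+1/\zeta)^2$. Then $\tau'\le\tau$, and $\tau'\to\infty$ because $f(\tau)\to\infty$. The bounds for $w$ give
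$$
0<f(\tau)-D(\tau')\le\rho\zeta\sqrt{\tau'},\qquad f(\tau)-D(\tau)\ge\rho(r-\zeta)_+\sqrt\tau.
$$
By (\ref{D}) and monotonicity of $f$, the derivative of $(f(\tau)-D(t))^2$ in $t$ is at most $-\rho^2$ on $[\tau',\tau]$. So
$$
(r-\zeta)_+^2\,\tau\le\zeta^2\tau'-(\tau-\tau'),
$$
which is $J(r,\zeta)\ge0$. Letting $r\to\underline m(x)$ along a sequence of $\tau$, and then $\zeta\to\xi$, we get $J(\underline m(x),\xi)\ge0$. Thus $\underline m(x)\ge m(\xi)$.

\medskip
{\bf Statement 2.} For $\xi=1$ it follows from statement 1, since $2\rho\sqrt t$ is admissible by Theorem 2. Let $\xi>1$ and $M=\xi+1/\xi$. Take numbers $r_i\to m(\xi)$ with $m(\xi)<r_i<M$. We construct $f$ and a solution of $2D'(f-D)=\rho^2$, $D(1)=0$, in stages; on $[0,1)$ we put $f=0$. Each stage begins with $0\le w<\xi$.

In the $i$-th stage we first put $f=\rho M\sqrt t$. Then $2\,dw/ds=(w-\xi)(w-1/\xi)/(M-w)$, so $w$ approaches $1/\xi$. From a late moment $\tau'$ until $\tau=\tau'M^2/r_i^2$ we keep $f$ constant. On this interval $(f-D)^2/\rho^2$ decreases with unit speed from the value $(\xi^2+o(1))\tau'$, where $o(1)\to0$ as $\tau'\to\infty$. Since $J(r_i,\xi)>0$, for $\tau'$ large enough its final value is
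$$
\left(\frac{\xi^2r_i^2}{\xi^2+1}-1+o(1)\right)\tau>(r_i-\xi)_+^2\,\tau.
$$
So $D<f$ on the whole interval, and $w<\xi$ at its end. Now the next stage can begin.

The resulting $f$ is non-decreasing and satisfies (\ref{D}), so it is admissible. Therefore some $x\in\X$ has $\overline m(x)\le M$ and $\underline m(x)\le m(\xi)$. Write $\overline m(x)=\xi'+1/\xi'$ with $1\le\xi'\le\xi$. By statement 1,
$$
0\le J(\underline m(x),\xi')\le J(\underline m(x),\xi)\le J(m(\xi),\xi)=0.
$$
Strict monotonicity of $J$ gives $\xi'=\xi$ and $\underline m(x)=m(\xi)$. Theorem 4 is proved. The Corollary is the case $\xi=1$ of statement 1.

\end{document}
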